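\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title[Strong Majority Edge Colourings with Three Colours]{A Short Proof for Strong Majority Edge Colourings with Three Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a strong majority edge colouring of a graph, no colour occupies more than half of the edges adjacent to any single edge. P\k{e}ka{\l}a and Przyby{\l}o proved that three colours suffice for such a colouring whenever the minimum degree is at least $5$, which is optimal.

We give a short proof of this theorem, using only the classical theorems of Euler and K\H{o}nig. The edges are oriented along an Euler circuit, with the sense of the orientation switched at vertices of degree $8$. All three colour classes are then read off a single proper edge colouring of a bipartite graph. The same argument extends the theorem to arbitrary lists of size three.
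\end{abstract}

\maketitle

\section{Introduction}

A majority condition allows a colour to repeat near a vertex or an edge, as long as it fills at most half of the relevant neighbourhood. The first result of this type is due to Lov\'asz~\cite{Lovasz}: the vertices of a finite graph can be $2$-coloured so that each of them shares its colour with at most half of its neighbours. Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{Kreutzer} studied the analogous question for digraphs. Bock \emph{et al.}~\cite{Bock} considered \emph{majority edge colourings}, in which every colour is used on at most half of the edges at each vertex, and showed that three colours are enough for graphs with minimum degree $\delta\geq4$. The list version of their result was obtained in~\cite{PPlist}.

This note concerns a variant due to Kalinowski, Kamyczura, Pil\'sniak and Wo\'zniak~\cite{KKPW}. An edge $uv$ of a graph $G$ is adjacent to $d(u)+d(v)-2$ other edges. If, for each edge $uv$, no colour appears on more than half of these, we speak of a \emph{strong majority edge colouring}, and $\operatorname{Maj}'(G)$ stands for the minimum number of colours it requires. It was shown in~\cite{KKPW} that $\operatorname{Maj}'(G)\leq4$ for $\delta\geq7$ and $\operatorname{Maj}'(G)\leq3$ for $\delta\geq9$. Antoniuk, Prorok and Salia~\cite{APS} lowered the first threshold to $5$. P\k{e}ka{\l}a and Przyby{\l}o~\cite{PP} then proved that $\delta\geq5$ implies even $\operatorname{Maj}'(G)\leq3$. Neither constant in their theorem can be improved.

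The proof in~\cite{PP}, which is the only one we are aware of, has two stages. The first builds one colour class. It splits vertices subject to a special rule, takes an Eulerian orientation, suppresses certain paths, colours an auxiliary bipartite multigraph, restores the paths and selects a matching. The second stage $2$-colours the remaining edges and deals with the parity obstructions arising in their components by a case analysis, in which the first class may be enlarged.

We show that a different orientation makes the auxiliary bipartite colouring itself a solution. The special splitting rule, the suppressed paths, the matching and the whole second stage are then unnecessary. Since nothing is recoloured, we also obtain the list version of the theorem.

Several ingredients are borrowed. Passing from an Eulerian orientation to a bipartite graph is the standard way of proving Petersen's $2$-factor theorem~\cite{Petersen}, and it was combined with vertex splitting for majority edge colourings in~\cite{PPlist,PP}. The aim of keeping each colour strictly below one half at every vertex appears in~\cite{APS,PP}. The special role of degree $8$ was recognised in~\cite{PP}, where a vertex of this degree is allowed to reach one half if all its neighbours have degree $6$; the last paragraph of our proof is a version of that idea. The new step is to switch the sense of the orientation while traversing the Euler circuit.

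Section~\ref{Prelim} states the tools, and Section~\ref{Main} contains the proof. Lists are treated in Section~\ref{Lists}, and Section~\ref{Remarks} comments on sharpness and on other majority thresholds.

\section{Preliminaries}\label{Prelim}

All graphs are finite and simple. Once a graph is oriented, $d^+(v)$ and $d^-(v)$ denote the numbers of edges leaving and entering a vertex $v$. We use Euler's theorem, by which a connected graph with all degrees even has a closed walk traversing every edge exactly once (an \emph{Euler circuit}), and the following theorem of K\H{o}nig.

\begin{theorem}[\cite{Konig}]\label{ThKonig}
A bipartite graph with maximum degree at most $\ell$ has a proper edge colouring with $\ell$ colours.
\end{theorem}

We apply it through a standard splitting of vertices.

\begin{observation}\label{ObsSplit}
Let $\ell$ be a positive integer. The edges of any oriented graph can be coloured with $\ell$ colours so that, at every vertex $v$, each colour appears at most
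$\lceil d^+(v)/\ell\rceil+\lceil d^-(v)/\ell\rceil$ times.
\end{observation}

\begin{proof}
Replace each vertex $v$ by $\lceil d^+(v)/\ell\rceil$ out-copies and $\lceil d^-(v)/\ell\rceil$ in-copies. Distribute the edges leaving $v$ among its out-copies and those entering $v$ among its in-copies, at most $\ell$ to each copy. Every edge now joins an out-copy to an in-copy, so the resulting graph is bipartite. By Theorem~\ref{ThKonig}, its edges can be $\ell$-coloured so that each colour appears at most once at each copy.
\end{proof}

To see what is needed of the orientation, take $\ell=3$. If in-degrees and out-degrees differ by at most one, the above bound is less than $d(v)/2$ for every degree $d(v)\geq5$ except $8$. At a vertex of degree $8$, the even split $4+4$ gives the bound $4$, whereas the uneven split $3+5$ gives $3$. We therefore unbalance these vertices on purpose.

\section{Main result}\label{Main}

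\begin{theorem}[\cite{PP}]\label{ThMain}
Every graph $G$ with minimum degree $\delta\geq5$ satisfies $\operatorname{Maj}'(G)\leq3$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. If $G$ has vertices of odd degree, form $G^*$ by joining all of them to a new vertex $s$. Otherwise, let $G^*=G$ and let $s$ be any vertex of $G$. In both cases $G^*$ has an Euler circuit. The symbols $d$, $d^+$ and $d^-$ will always count edges of $G$ only.

Walk along the circuit from $s$, orienting the edges in one of two modes: with the direction of travel, or against it. Begin in either mode, and
\begin{quote}
\emph{switch the mode on the first arrival at each vertex $v\neq s$ with $d(v)=8$, and at no other time.}
\end{quote}
A passage through a vertex without a switch gives it one entering and one leaving edge. A passage with a switch gives it two entering or two leaving edges.

Colour the edges of $G$, so oriented, by Observation~\ref{ObsSplit} with $\ell=3$. At a vertex $v$ of $G$, each colour appears at most
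\begin{equation}\label{EqF}
f(v):=\left\lceil\frac{d^+(v)}{3}\right\rceil+\left\lceil\frac{d^-(v)}{3}\right\rceil
\leq\left\lfloor\frac{d(v)+4}{3}\right\rfloor
\end{equation}
times, where the inequality holds because $\lceil x/3\rceil\leq(x+2)/3$ for integers $x$. It thus suffices to show that every edge $uv$ of $G$ satisfies
\begin{equation}\label{EqEdge}
2f(u)+2f(v)\leq d(u)+d(v)-2.
\end{equation}

We first check that
\begin{equation}\label{EqVertex}
2f(v)\leq d(v)-1\qquad\text{for every vertex } v\neq s.
\end{equation}
\begin{itemize}
\item If $d(v)\in\{5,6\}$, the circuit passes through $v$ three times, with no switch. Hence $d^+(v),d^-(v)\leq3$ and $f(v)\leq2$.
\item If $d(v)=8$, the circuit passes through $v$ four times, using only edges of $G$, with exactly one switch. Hence $\{d^+(v),d^-(v)\}=\{3,5\}$ and $f(v)=3$.
\item In the other cases~\eqref{EqF} is enough. It gives $f(v)\leq3$ for $d(v)=7$, and $f(v)\leq(d(v)+4)/3<d(v)/2$ for $d(v)\geq9$.
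\end{itemize}
This proves~\eqref{EqVertex}, and hence~\eqref{EqEdge} for all edges not incident with $s$.

Finally, if $sv$ is an edge of $G$, then $G^*=G$, so all degrees are even and at least $6$. By parity, \eqref{EqVertex} improves to $2f(v)\leq d(v)-2$. Moreover, \eqref{EqF} gives $2f(s)\leq d(s)$, since $\lfloor(d+4)/3\rfloor\leq d/2$ for every integer $d\geq6$. The sum of these two inequalities is~\eqref{EqEdge} for the edge $sv$.
\end{proof}

\section{Strong majority edge colourings from lists}\label{Lists}

Colours enter the above proof only through K\H{o}nig's theorem. As in~\cite{PPlist}, we may therefore replace it with Galvin's theorem.

\begin{theorem}[\cite{Galvin}]\label{ThGalvin}
If every edge of a bipartite graph with maximum degree at most $\ell$ is given a list of $\ell$ colours, then the graph has a proper edge colouring from these lists.
\end{theorem}

This yields a strengthening of Theorem~\ref{ThMain}. Under the assumption $\delta\geq9$, it already follows from~\cite{PPlist} by the argument in~\cite[Section~2]{PP}.

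\begin{theorem}\label{ThList}
If every edge of a graph $G$ with minimum degree $\delta\geq5$ is given a list of three colours, then $G$ has a strong majority edge colouring from these lists.
\end{theorem}

\begin{proof}
Assume that $G$ is connected and orient it as in the proof of Theorem~\ref{ThMain}. Split its vertices as in the proof of Observation~\ref{ObsSplit} with $\ell=3$, letting every edge keep its list. Theorem~\ref{ThGalvin} gives a colouring from the lists in which each colour appears at most $f(v)$ times at every vertex $v$ of $G$. By~\eqref{EqEdge}, it is a strong majority edge colouring.
\end{proof}

\section{Concluding remarks}\label{Remarks}

The assumption $\delta\geq5$ in Theorems~\ref{ThMain} and~\ref{ThList} cannot be relaxed, as McNeil found that $K_{4,5}$ has no strong majority edge colouring with three colours; see~\cite[Section~5]{PP}. Nor can three colours be replaced by two, since an edge with an odd number of adjacent edges rules out every $2$-colouring.

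By~\eqref{EqVertex}, our colouring of a connected graph keeps every colour strictly below one half at all vertices if some degree is odd, and at all vertices but an arbitrarily prescribed one otherwise. This single exception is in general unavoidable. Indeed, \cite[Section~3]{PP} gives a graph with eight vertices of degree $6$ and one of degree $8$ in which every edge $3$-colouring has a colour reaching one half at some vertex.

Finally, it is proved in~\cite[Section~4]{PP} that for $k\geq2$ and $\delta\geq2k^2+1$, the edges can be coloured with $k+1$ colours so that no colour takes more than a $1/k$ fraction of the edges adjacent to any edge. This too follows from Observation~\ref{ObsSplit}, with $\ell=k+1$ and an arbitrary orientation. Each colour then appears at most $(d(v)+2k)/(k+1)<d(v)/k$ times at a vertex $v$, and hence at most $(d(v)-1)/k$ times. The optimal bound on $\delta$ for $k\geq3$, asked for in~\cite{PP}, is not determined here.

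\end{document}
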